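# Optimal Information Encoding in Self-Stabilizing Chemical Reaction Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many reactions does a well-mixed chemical system need in order to organize itself into a prescribed state? Luchsinger, Doty and Soloveichik answered this for networks that start from a single leader molecule and halt with one integer count. We make no assumption about the initial state, and we treat arbitrary functions and probability distributions. The model is stochastic mass-action kinetics with unit rate constants. We show that driving an output count to $f(\mathbf x)$ with probability 1, from *every* initial configuration, takes $\Theta(K'(f)/\log K'(f))$ reactions, where $K'$ is Kolmogorov complexity relative to the halting problem. The same formula gives the cost of converging exactly to a probability distribution. Up to slack in the tolerance, it also gives the size of the smallest ergodic network whose stationary distribution approximates a target. This answers a question of Cappelletti, Ortiz-Muñoz, Anderson and Winfree. Our constructions are bimolecular, and our lower bounds hold even when a leader is supplied, so self-stabilization costs only a constant factor. It follows that no algorithm can approximate the stationary distributions of ergodic bimolecular networks.

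## 1 Introduction

A chemical system inside a cell cannot count on being started correctly. It may inherit arbitrary amounts of its own intermediates, lack a crucial molecule, or hold many copies of a molecule that should be unique. The strongest form of self-organization is therefore self-stabilization, in which the reactions alone determine the outcome, whatever is initially present. We ask which outcomes can be specified in this way by a discrete chemical reaction network (CRN), and how many reactions each one requires.

Earlier work approaches this question from three directions.

The first studies the size of networks that compute *stably*, meaning that their correctness depends only on reachability. Such networks compute only semilinear predicates and functions [2, 7]. The number of states needed for threshold predicates has been studied in detail [3, 9, 12]. Luchsinger, Doty and Soloveichik [13] showed that the number of reactions needed to produce $x$ molecules and halt is asymptotically a space-aware Kolmogorov complexity of $x$. Their networks start from exactly one leader molecule. They note that a uniform initial state would better represent self-organization, and that no tight general relation between network size and computational power was known.

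The second direction uses stochastic kinetics. With a leader and a clean initial state, CRNs simulate Turing machines with small error [16]. Cummings, Doty and Soloveichik [8] removed the error by requiring only that the output eventually stop changing, with probability 1. They obtained exactly the limit computable predicates. This is the closest predecessor of our result on functions, and it too relies on a prepared initial state. Dropping that assumption is a real obstacle. In population protocols, even electing a leader from an arbitrary configuration requires as many states as there are agents [4], unless the leader need only persist temporarily [17].

The third direction asks which probability distributions a CRN can produce. Cappelletti, Ortiz-Muñoz, Anderson and Winfree [5] showed that every distribution can be approximated by an ergodic network, and hence from every initial state. Their networks grow with the support of the target, and their rate constants are tuned to it. They raised the question of how small such a network can be.

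Our goal is to connect all of these tasks to a single measure of description length. That measure is $K'$, the length of the shortest program with access to the halting problem. Theorem 11 shows that $\Theta(K'/\log K')$ reactions are necessary and sufficient to converge to a function value with probability 1, or to converge in law to a distribution. It gives corresponding bounds for approximating a distribution in steady state. All three constructions work from every initial configuration, use only unit rate constants, and have at most two reactants and two products per reaction.

We reuse three known ideas: slowed zero tests [1, 16], summable error probabilities for computing in the limit [8], and storing $n\log n$ bits in $n$ instructions [6, 13]. Three further ideas make the construction self-stabilizing.

* We never elect a leader. Leaders are recruited so rarely, and retire so quickly, that they almost never meet.
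* An output that may be corrupt must be checked infinitely often without being changed. We measure it through the rate at which it acts as a catalyst.
* A limit computation needs ever more memory, while an ergodic network must keep returning to small configurations. We let the network grow and collapse repeatedly, so that almost all of its time is spent after the computation has last changed its mind.

The model has limitations. Molecular counts are unbounded in a fixed volume, and convergence can be extremely slow. Our networks also do not compute stably, so we do not settle the leaderless question of [13] in its stable form. Observation 2 shows that exact self-stabilization forces us to give up both stability and bounded counts.

## 2 Preliminaries

### 2.1 Chemical Reaction Networks

A CRN consists of finitely many species and reactions. As in [13], a reaction has at most three reactants and three products, and the *size* of a CRN is its number of reactions. A *configuration* $\mathbf c$ gives a count $\mathbf c(S)\in\mathbb N$ to each species $S$.

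We use stochastic mass-action kinetics with the volume and all rate constants equal to 1. A reaction therefore occurs at a rate equal to the number of ways to choose its reactants. We require CRNs to be *non-explosive*: almost surely, only finitely many reactions occur in finite time. The count of the output species at time $t$ is $Y(t)$, and $d_{\rm TV}$ denotes total variation distance.

**Definition 1.**

1. A CRN with input species $X_1,\dots,X_d$ *self-organizes to* $f:\mathbb N^d\to\mathbb N$ if, from every configuration $\mathbf c$, almost surely $Y(t)=f(\mathbf c(X_1),\dots,\mathbf c(X_d))$ for all sufficiently large $t$. For $d=0$ the target is a single integer.
2. A CRN *self-organizes to* a distribution $\mu$ on $\mathbb N$ if, from every configuration, the law of $Y(t)$ converges to $\mu$ in total variation.
3. A CRN is *ergodic* if it has a stationary distribution $\pi$ on configurations to which it converges from every configuration. We write $\pi_Y$ for the law of $Y$ under $\pi$.

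Let $S(f)$ and $S(\mu)$ be the smallest sizes in the first two cases. Let $S^{\rm erg}_\varepsilon(\mu)$ be the smallest size of an ergodic CRN with $d_{\rm TV}(\pi_Y,\mu)\le\varepsilon$.

A configuration is *output-stable* if no sequence of reactions from it changes the count of $Y$.

**Observation 2.** *If a CRN self-organizes to an integer $x\ge1$, then it has no output-stable configuration, and its total molecular count tends to infinity almost surely.*

*Proof.* An output-stable configuration must have $x$ copies of $Y$. Removing one copy enables no new reaction sequence, so the result keeps $x-1$ copies forever, a contradiction. From a recurrent configuration, every reachable configuration is occupied at arbitrarily late times. Since $Y(t)$ converges, a recurrent configuration would be output-stable. Hence all configurations are transient. ∎

### 2.2 Kolmogorov Complexity

Fix a universal Turing machine with an oracle for the halting problem. We call its programs *oracle programs*. For a finite object $w$, let $K'(w)$ be the length of the shortest oracle program that outputs $w$. For a function $f$, let $K'(f)$ be the length of the shortest one that computes $f$.

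A *dyadic distribution* has finite support and probabilities with finite binary expansions. It is encoded by listing both in binary. For a distribution $\mu$, let $K'(\mu)$ be the length of the shortest oracle program that, given $j\ge1$, outputs a dyadic distribution within $1/j$ of $\mu$. A function or distribution is *limit computable* if its $K'$ is finite. For arbitrary $\mu$ and $\varepsilon>0$, define
$$K'_\varepsilon(\mu)=\min\{K'(\nu): d_{\rm TV}(\nu,\mu)\le\varepsilon\}.$$
We abbreviate $F(b)=(b+2)/\log_2(b+2)$.

The *stage-$s$ guess* for an oracle program is obtained by running it for $s$ steps, answering each oracle query by an $s$-step simulation. If this gives no output of the expected form, we use a default value. The guess takes time polynomial in $s$ and in the lengths of the program and its input. If the oracle program halts, the guess equals its output for all large $s$. This is the easy direction of Shoenfield's limit lemma [15].

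### 2.3 Overview

Section 3 builds a CRN that repeatedly runs a given register machine, with one more unit of memory each time. We show that errors are rare when memory is large (Lemma 4) and that the network recovers from any configuration (Lemma 5).

Section 4 stores an oracle program in few instructions and uses it to self-organize to functions (Theorem 7) and distributions (Theorem 8).

Section 5 modifies the machine to make the network ergodic (Theorem 9). We then prove the lower bound (Lemma 10) and combine the results in our main theorem (Theorem 11). Section 6 lists open questions.

## 3 Self-Stabilizing Simulation of Register Machines

Constants in this section are absolute. In particular, they do not depend on the machine being simulated.

### 3.1 Token machines

A *token machine* has finitely many registers holding indistinguishable tokens. They include a pool $G$ of free tokens and the output register $Y$. There are four kinds of instruction.

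* $\mathit{move}(R,R',q',q'')$: if $R$ is nonempty, transfer one token from $R$ to $R'$ and go to $q'$. Otherwise go to $q''$. We allow $R'=\varnothing$, which *deletes* the token.
* $\mathit{flip}(q',q'')$: go to one of two distinct instructions with equal probability.
* $\mathit{probe}(Z,q',q'')$: here $Z$ is $Y$ or an input, with count $z$. Go to $q'$ with probability $1/(z+1)$, and otherwise to $q''$.
* $\mathit{halt}$.

The machine is *timely at $N$* if every run from its first instruction $q_0$, with $N$ tokens placed arbitrarily, halts within $N^2$ instructions.

The CRN has one *token species* for each register. For each instruction $q$ it has *leader species* $W_q^0,\dots,W_q^9$ and $V_q^0$. If $q$ is a move, it also has $V_q^1,\dots,V_q^9$. Below, $T$ ranges over all token species.

Every instruction begins with a watchdog ladder:
$$W_q^i\to W_q^{i+1}\ \ (i<9),\qquad W_q^9\to G,\qquad W_q^i+T\to V_q^0+T .$$
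A move uses a second ladder as its zero test:
$$V_q^i\to V_q^{i+1}\ \ (i<9),\qquad V_q^9\to W_{q''}^0,$$
$$V_q^i+R\to W_{q'}^0+R',\qquad V_q^i+T\to V_q^0+T\ \ (T\ne R,\ i>0).$$
The remaining instructions are implemented as follows:
$$\begin{aligned}
\mathit{flip}:&\quad V_q^0\to W_{q'}^0,\qquad V_q^0\to W_{q''}^0,\\
\mathit{probe}:&\quad V_q^0\to W_{q'}^0,\qquad V_q^0+Z\to W_{q''}^0+Z,\\
\mathit{halt}:&\quad V_q^0\to G .
\end{aligned}$$

A leader *retires* when it turns into a token $G$. An instruction *misfires* if the leader retires from $W_q^9$, or if $V_q^9\to W_{q''}^0$ occurs although $R$ is nonempty.

**Lemma 3.**

1. *While there are at most $m\ge1$ tokens, any given leader finishes its current instruction or retires in expected time $O(m^{10})$. It retires in expected time $O(m^{20})$. Both bounds hold whatever the other leaders do.*
2. *If there is one leader and there are $m$ tokens, an instruction started from $W_q^0$ misfires with probability at most $2(m+1)^{-9}$.*

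*Proof.* Every leader species has a unimolecular reaction, so each step of a leader takes expected time at most 1. On a ladder, each step goes up with probability at least $1/(m+1)$. Thus a move ends within its next ten steps with probability at least $(m+1)^{-10}$, and each new instruction retires the leader with at least the same probability. This proves (1).

For (2), the watchdog is climbed with probability $(m+1)^{-10}$. Suppose that $q$ is a move and $R$ is nonempty. Divide the zero test into attempts starting at $V_q^0$, where any meeting with a token ends an attempt. An attempt leaves the top of the ladder with probability $(m+1)^{-10}$, and performs the move with probability at least $1/(m+1)$. The former comes first with probability at most $(m+1)^{-9}$. ∎

### 3.2 Recruiting leaders

We add *candidate species* $B_1,\dots,B_{32}$ and the reactions
$$\varnothing\to B_1,\qquad B_i\to B_{i+1}\ \ (i<32),\qquad B_{32}\to W_{q_0}^0,\qquad B_i+S\to S,$$
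where $S$ ranges over all token and leader species. We call the first reaction a *birth* and the third a *promotion*.

This completes the CRN. A machine with $n$ instructions and $O(1)$ registers gives $O(n)$ reactions. Only births increase the number of molecules, and they occur at rate 1, so the CRN is non-explosive.

The *mass* of a configuration is its number of tokens and leaders. Its *population* is its mass plus its number of candidates. Mass rises only at promotions and falls only at deletions. A configuration is *quiet* if it has no leaders and no candidates.

Each candidate is destroyed at a rate equal to the mass. We may therefore construct the process by giving each candidate, at birth, two independent variables:

* a *maturation time* $A$, the sum of 32 unit exponentials;
* a *resistance* $E$, a unit exponential.

The candidate is destroyed when the integral of the mass since its birth reaches $E$. It is promoted if it survives until its *due time*, which is $A$ after its birth.

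Call a candidate *$m$-lucky* if $E>mA$. This has probability $\mathbb E[e^{-mA}]=(m+1)^{-32}$. If the mass is at least $m$ throughout a candidate's life, it can be promoted only if it is $m$-lucky. If the mass is exactly $m$ throughout, the converse holds as well.

Call a candidate *new* if it is born after the time from which we observe the process. Standard properties of Poisson processes [11] give two facts about new candidates.

* **(P1)** The births of $m$-lucky candidates form a Poisson process of rate $(m+1)^{-32}$. Their due times form a Poisson process of at most this intensity.
* **(P2)** The number alive at a given time is at most a Poisson variable of mean 32. Summing over births, the probability that $h$ are ever alive together before time $t$ is at most $t\cdot32^{h-1}/(h-1)!$.

### 3.3 Rounds and recovery

A *round at level $N$* starts in a quiet configuration with $N$ tokens. It ends as soon as one of the following occurs.

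* **Fault:** an instruction misfires, a second promotion occurs, or at least $\sqrt N$ candidates are alive.
* **Collapse:** the number of tokens falls to at most $\sqrt N$.
* **Completion:** the configuration is quiet again after a promotion, with no fault or collapse.

The *wait* of a round is the part before its first promotion, or the whole round if it has none. No register changes during the wait. Afterwards the leader follows a correct run of the machine, with the correct probabilities, until it halts or the round ends.

**Lemma 4 (Rounds).** *Let $N$ be sufficiently large, and let the machine be timely at $N$. A round at level $N$ has the following properties.*

1. *The law of the wait depends only on $N$. Its mean $w_N$ lies between $N^{32}/3$ and $2N^{32}$.*
2. *The rest of the round has expected length $O(N^{12})$.*
3. *The probability of a fault is $O(N^{-2})$.*
4. *The final population is at most $2N$, and at most $3\sqrt N$ after a collapse.*

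*Proof.* During the wait the mass is $N$, so the candidates evolve independently of the placement of tokens. The wait ends no later than the due time of the first $N$-lucky candidate, whose mean is at most $(N+1)^{32}+32$. With probability at least $1/e$, no such candidate is born before time $N^{32}$. By (P2), the probability of having $\sqrt N$ candidates by that time tends to zero. This proves (1).

The leader executes at most $N^2$ instructions in the round, each taking expected time $O(N^{10})$. After it retires, fewer than $\sqrt N$ candidates remain. Their number increases at rate 1 and, while positive, decreases at rate at least $\sqrt N\ge2$. So the round ends within expected time $\sqrt N$ of the retirement. This proves (2).

There are more than $\sqrt N$ tokens until the round ends. By Lemma 3, a misfire therefore has probability at most $N^2\cdot2N^{-9/2}$.

Any candidate promoted in the round is $\sqrt N$-lucky. Consider the Poisson process of due times of $\sqrt N$-lucky candidates, and mark the points that are also $N$-lucky. The first promotion occurs at the first marked point. By (P1), another point follows within time $N^{14}$ with probability at most $N^{14}N^{-16}$. By (2) and Markov's inequality, the round continues for longer than $N^{14}$ after its wait with probability $O(N^{-2})$. So a second promotion has probability $O(N^{-2})$.

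Finally, the whole round lasts longer than $N^{34}$ with probability $O(N^{-2})$. By (P2), the probability of having $\sqrt N$ candidates before that time is smaller still. This proves (3).

Part (4) follows from the stopping rules. ∎

The next lemma makes no assumption about the machine or the starting configuration.

**Lemma 5 (Recovery).** *Let $m_0$ be sufficiently large, and start from any configuration of population $m$. Let $\tau$ be the first time at which the configuration is quiet with at least $m_0$ tokens, and let $N'$ be the number of tokens then. Almost surely $\tau$ is finite. If there are no inputs, then*
$$\mathbb E\big[\tau+(N')^{32}\big]\le O(m^{32})+2^{m_0^2}.$$

*Proof.* We divide the time before $\tau$ into phases. The *cost* of a phase is its duration, plus $(N')^{32}$ if it reaches time $\tau$.

**High phases.** Suppose that the current population is $m\ge2m_0$. Run until the configuration is quiet, the population is at most $m/2$, the population reaches $2m$, or time $m^{23}$ has elapsed. The phase *fails* if neither of the first two conditions holds at its end.

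We claim that the failure probability tends to zero as $m\to\infty$, uniformly over configurations. By (P1), (P2) and the exponential tail of $A$, each of the following events has probability tending to 1.

1. All initial candidates are due by time $\sqrt m$.
2. At most $2\sqrt m$ candidates are born before time $\sqrt m$, and all of them are due by time $2\sqrt m$.
3. Until time $m^{23}$, fewer than $m/4$ new candidates are ever alive together.
4. No new candidate born before time $m^{23}$ is $(m/4)$-lucky.
5. No new candidate born at a time $u\le m^{23}$ has resistance greater than $(m^{23}-u)m/4$. The expected number of such candidates is at most $4/m$.

Suppose that these events hold. By (1) and (3), the mass exceeds $m/4$ from time $\sqrt m$ until the phase ends. By (4), no candidate born after time $\sqrt m$ is promoted during the phase. Hence there is no promotion after time $2\sqrt m$, and the population stays below $m+2\sqrt m+m/4<2m$.

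At most $2m$ leaders are present at time $2\sqrt m$. By Lemma 3 and Markov's inequality, the probability that the phase lasts until time $m^{23}$ with one of them still present is $O(m^{-2})$. If the phase lasts that long, (5) shows that no candidate is left either, so the configuration is quiet. This proves the claim.

Choose $m_0$ large enough that the failure probability is at most $2^{-34}$. A high phase costs $O(m^{32})$. Counting only outcomes in which $\tau$ has not been reached, the expected 32nd power of its final population is at most
$$(m/2)^{32}+2^{-34}(2m)^{32}\le m^{32}/2 .$$
So a consecutive sequence of high phases starting from population $m$ has total expected cost $O(m^{32})$.

**Low phases.** Suppose that $m<2m_0$. Using only unimolecular reactions, we can promote every candidate and retire every leader, with $O(1)$ reactions for each. We can add further tokens in the same way after a birth. Thus some sequence of $O(m_0)$ reactions reaches a quiet configuration with at least $m_0$ tokens, while keeping the population below $2m_0$. A low phase lasts until this sequence is completed or a different reaction occurs.

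Without inputs, the total reaction rate along the sequence lies between 1 and $O(m_0^2)$. The phase therefore succeeds with probability at least $2^{-O(m_0\log m_0)}$. It has expected duration $O(m_0)$ and ends with population at most $2m_0$. Together with any high phases that follow it, its expected cost is $O(m_0^{32})$.

The total expected cost is thus $O(m^{32})+2^{O(m_0\log m_0)}$, as required. With inputs, the only change is that the success probability of a low phase also depends on the input counts, which are fixed. ∎

Once $m_0$ is chosen, every trajectory splits into alternating *recoveries* and rounds. A recovery lasts until the configuration is quiet with at least $m_0$ tokens, which may take no time. The next round starts at that moment.

## 4 Optimal Encoding

### 4.1 Encoding Information in Token Machines

The permutation code of [13] uses many registers. Our ladders react with every register, so we need an encoding with only constantly many. We store the information in jump targets, as in Chaitin's construction for Turing machines [6].

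**Lemma 6.** *For every string $p$, there is a routine with $O(F(|p|))$ instructions and $O(1)$ registers that writes the integer with binary expansion $1p$ into a register. It uses $2^{O(|p|+1)}$ steps and tokens.*

*Proof.* For some $n=O(F(|p|))$, this integer has $n$ digits $a_1,\dots,a_n$ in base $n$. Using an index register $I$ and a result register $O$, include the instructions
$$A_i:\ \mathit{move}(I,G,A_{i+1},C_{a_i})\quad(1\le i\le n),$$
$$C_a:\ \mathit{move}(G,O,C_{a-1},\mathit{halt})\quad(1\le a<n).$$
Entering $A_1$ with $i-1$ tokens in $I$ adds $a_i$ tokens to $O$ and exits at $C_0$. Reaching $A_{n+1}$ signals the end of the table. A fixed program reads the digits in turn and assembles the integer. ∎

Let $\operatorname{tow}(0)=1$ and $\operatorname{tow}(s+1)=2^{\operatorname{tow}(s)}$, and put
$$s(N)=\max\{s:\operatorname{tow}(s)\le N\}.$$
A machine with $N$ free tokens can compute $\lfloor\log_2N\rfloor$ and $s(N)$ in $O(N)$ instructions by repeated halving. It uses the tokens discarded in each halving for its counters.

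A register machine with constantly many registers simulates $t$ steps of a fixed Turing machine with $2^{O(t)}$ instructions and tokens [14]. A fixed polynomial-time algorithm applied to $p$ and $1^s$ therefore costs $2^{\operatorname{poly}(|p|+s)}$. For a suitable absolute constant $c$, this is at most $\sqrt N$ whenever $s=s(N)\ge|p|+c$. The machines below are consequently timely for all large $N$. Those without inputs are timely, and have enough tokens, for every $N\ge\operatorname{tow}(|p|+c)$.

By convention, a machine halts if it needs a free token and finds none.

### 4.2 Our Construction

*Sketch: Each round adds a token, so the rounds evaluate later and later guesses for the target. Only finitely many rounds are faulty. Each leader estimates the inputs and the output by probing, and rewrites the output only if it appears to be wrong.*

**Theorem 7.** *For every limit computable $f:\mathbb N^d\to\mathbb N$, some CRN with $O(d+F(K'(f)))$ reactions self-organizes to $f$.*

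*Proof.* Let $p$ be a shortest oracle program for $f$. We apply Section 3 to the following machine.

1. Return all tokens outside $Y$ to $G$. Let $g$ be the number of free tokens, and compute $s=s(g)$.
2. Probe each input, and $Y$, exactly $\lfloor\log_2g\rfloor^2$ times. Estimate its count as the $z\in\{0,\dots,s\}$ for which $1/(z+1)$ is closest to the observed frequency of the first outcome.
3. Compute the stage-$s$ guess $v\le2^s$ for $p$ on the estimated inputs.
4. If the estimate of $Y$ differs from $v$, empty $Y$ into $G$ and then move $v$ tokens into $Y$. Halt.

A chain of $O(d)$ instructions selects the species to probe. With Lemma 6, this gives the stated size.

Choose $m_0$ large enough that Lemmas 4 and 5 apply at all levels $N\ge m_0$, with fault probability at most $1/2$. The machine never deletes tokens. Hence levels never decrease, there are no collapses, and a completed round raises the level by one. The expected number of rounds at any one level is therefore at most 2. The expected total number of faults is at most $\sum_N O(N^{-2})<\infty$. Almost surely, from some time on all rounds are completed and follow one another without gaps.

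From that time on, $Y$ changes only in step 4, which leaves at most $2^{s(N)}$ tokens in it. Thus $g\ge N/2$ in all sufficiently late rounds.

Fix the input $\mathbf x$, which no reaction changes. Call a round with $g\ge N/2$ *misled* if its probes misestimate an input, or give the wrong answer to whether the count of $Y$ equals $f(\mathbf x)$.

For any fixed $z<s$, we decide correctly whether a count equals $z$ provided that the observed frequency differs from its mean by less than $1/(2(z+1)(z+2))$. This holds however large the actual count is. By Hoeffding's inequality, a round at a large level $N$ is misled with probability $e^{-\Omega(\log^2N)}$, with constants depending on $\mathbf x$ and $f(\mathbf x)$. So almost surely only finitely many rounds are misled.

For large $s$, the guess on input $\mathbf x$ is $f(\mathbf x)$. Hence every sufficiently late round repairs the output if it is wrong, and leaves it untouched if it is right. ∎

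For a distribution, we draw a fresh sample in each round.

**Theorem 8.** *For every limit computable distribution $\mu$, some CRN with $O(F(K'(\mu)))$ reactions self-organizes to $\mu$.*

*Proof.* Let $p$ be a shortest oracle program for $\mu$. At stage $s$, compute its guesses $\gamma_1,\dots,\gamma_s$ on inputs $1,\dots,s$. Let $k\le s$ be largest such that
$$d_{\rm TV}(\gamma_i,\gamma_j)\le 1/i+1/j\qquad\text{for all } i,j\le k,$$
and put $\nu_s=\gamma_k$. For fixed $j$ and large $s$, the first $j$ guesses are correct. Then $k\ge j$ and $d_{\rm TV}(\nu_s,\mu)\le3/j$. Hence $\nu_s\to\mu$.

The machine returns all $N$ tokens to $G$, samples from $\nu_{s(N)}$ using flips, writes the sample into $Y$, and halts. As in Theorem 7, almost surely all late rounds are completed and follow one another without gaps.

Let $u_N$ be the time of the promotion that raises the mass from $N$ to $N+1$. Call $N$ *regular* if this is the first promotion of a round at level $N$. Almost surely all large $N$ are regular. So, for fixed $m$, the probability that
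$$u_N\le t<u_{N+1}\quad\text{for some regular }N\ge m$$
tends to 1 as $t\to\infty$.

For regular $N$, the time $u_N$ is the due time of an $N$-lucky candidate. By (P1), the probability that some regular $N\ge m$ has $t-N^{14}<u_N\le t$ is at most $\sum_{N\ge m}N^{-18}$.

It remains to consider regular $N\ge m$ with $u_N+N^{14}\le t<u_{N+1}$. There are no deletions, so the candidates and the mass evolve independently of what the leaders do. Condition on the history up to $u_N$ and on the future of the candidates and the mass. The new leader is alone until time $t$, and the conditioning does not affect its run. By Lemma 3 and Markov's inequality, it completes a correct run by time $t$ except with probability $O(N^{-2})$. The conditional law of $Y(t)$ is therefore within $O(N^{-2})$ of $\nu_{s(N)}$. Thus
$$\limsup_{t\to\infty}d_{\rm TV}(Y(t),\mu)\le O(m^{-2})+\sup_{N\ge m}d_{\rm TV}(\nu_{s(N)},\mu).$$
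Letting $m\to\infty$ finishes the proof. ∎

## 5 Algorithmic Compression in Steady State

The networks of Section 4 grow forever and have no stationary distribution. We now show that, if a small error is allowed, the same compression is possible for ergodic networks.

### 5.1 Our Construction

*Sketch: The machine cannot know when its guess has become final, but it can find the stage at which the guess last changed. It lets the population grow far beyond the level of that change and then deletes all tokens. The collapses make the network ergodic. Waits are much longer at higher levels, so nearly all time is spent displaying the final guess.*

**Theorem 9.** *Let $p$ be an oracle program that outputs a dyadic distribution $\nu$ and an integer $j\ge1$. From $p$ one can effectively construct an ergodic CRN with $O(F(|p|))$ reactions such that $d_{\rm TV}(\pi_Y,\nu)\le1/j$.*

*Proof.* Let $(\nu_s,j_s)$ be the stage-$s$ guess for $p$. Let $\lambda(s)$ be the largest of $|p|+c$, $j_s$, and the stages up to $s$ at which the guess changed. Here $c$ is a sufficiently large absolute constant. The machine is as follows.

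1. Return all $N$ tokens to $G$. Compute $s=s(N)$ and $\lambda(s)$.
2. If $s<\lambda(s)+2$, write a sample from $\nu_s$ into $Y$ and halt.
3. Otherwise delete all tokens and halt.

Let $\lambda$ be the eventual value of $\lambda(s)$. For every $s\ge\lambda$ we have $\lambda(s)=\lambda$ and $\nu_s=\nu$. Put
$$m_0=\operatorname{tow}(\lambda),\qquad m_1=\operatorname{tow}(\lambda+2)=2^{2^{m_0}}.$$
Then $m_0\ge j$, and the choice of $c$ makes $m_0$ larger than any required absolute constant. The machine is timely at all $N\ge m_0$. It samples from $\nu$ when $m_0\le N<m_1$, and deletes all tokens when $N\ge m_1$. Its behavior below $m_0$ does not matter.

Split the trajectory into recoveries and rounds using this $m_0$. By the strong Markov property, the starting configurations of the rounds form a Markov chain.

Consider a round at level $N$. Let $\tau$ be the length of the following recovery and $N'$ the level of the next round. A fault has probability $O(N^{-2})$ and leaves population at most $2N$. A collapse leaves population at most $3\sqrt N$. Lemma 5 therefore gives
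$$\mathbb E\Big[\big(\tau+(N')^{32}\big)\,\mathbf 1_{\text{round not completed}}\Big]\le O(N^{30})+2^{m_0^2}.\tag{1}$$

**Step 1: The network is ergodic.** A round at level $N\ge m_1$ is never completed, because a correct run causes a collapse first. For such $N$, inequality (1) gives
$$\mathbb E[(N')^{32}]\le N^{32}/2 .$$
The round and its recovery together have expected length $O(N^{32})$. Summing a geometric series, the expected time until some round starts below level $m_1$ is $O(N^{32})$.

Let $\mathcal Q$ be the finite set of quiet configurations with at least $m_0$ and fewer than $m_1$ tokens. By the preceding bound, (1) and Lemma 5, the expected time until a round starts in $\mathcal Q$ is finite from every configuration. So is the expected time between consecutive such starts.

The configuration consisting of a single $G$ is reachable from every configuration. Indeed, we can reach a quiet configuration with at least $m_1$ tokens as in the proof of Lemma 5. We then promote one leader, and let it delete all tokens and retire.

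The CRN therefore has exactly one closed communicating class. This class is entered almost surely and is positive recurrent. So the CRN is ergodic, and $\pi$ gives the long-run fraction of time spent in each set of configurations.

**Step 2: Rounds are infrequent.** The successive round starts in $\mathcal Q$ form a finite Markov chain. Begin at one of its recurrent states. The time until a round next starts in that state has finite mean, so the renewal–reward theorem applies to all long-run averages below.

Let $\rho(N)$ be the long-run number of rounds at level $N$ per unit time. Waits are disjoint, so Lemma 4 gives
$$\sum_N\rho(N)N^{32}\le3.\tag{2}$$
For $m_0\le N<m_1$, a round is completed with probability $1-O(N^{-2})$ and is then followed by a round at level $N+1$. Thus
$$\rho(N+1)\ge(1-O(N^{-2}))\,\rho(N).$$
Multiplying these inequalities shows that $\rho(N)\le2\rho(m_1)\le6m_1^{-32}$ throughout this range. Together with (2), this gives
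$$\sum_N\rho(N)\le9\,m_1^{-31}.\tag{3}$$

**Step 3: Almost all time displays a correct sample.** Call a wait *good* if it follows a completed round. All other time belongs to the part of a round after its wait, or to the recovery and wait that follow a round that was not completed. By Lemma 4 and (1)–(3), the long-run fraction of this other time is at most
$$\sum_N\rho(N)\,O\big(N^{30}+2^{m_0^2}\big)=O(m_0^{-2})+O\big(2^{m_0^2}m_1^{-31}\big)=O(m_0^{-2}).$$

Put $\alpha=\sum_{m_0\le N<m_1}\rho(N)\,w_{N+1}$. Good waits occupy a fraction at least $(1-O(m_0^{-2}))\alpha$ of the time, so $\alpha\le1+O(m_0^{-2})$.

Fix $D\subseteq\mathbb N$. A round at level $N<m_1$ is completed with output in $D$ with probability at most $\nu(D)$. The next wait then has mean $w_{N+1}$, whatever the output was. Hence
$$\pi_Y(D)\le\alpha\,\nu(D)+O(m_0^{-2})\le\nu(D)+O(m_0^{-2}).$$
This holds for every $D$, so $d_{\rm TV}(\pi_Y,\nu)=O(m_0^{-2})\le1/m_0\le1/j$. ∎

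### 5.2 Optimality

The lower bound needs convergence from only one initial configuration per input. It therefore also applies to networks that are given a leader.

**Lemma 10.** *Consider a CRN with $n$ reactions and $d$ inputs. Suppose that, started from input $\mathbf x$ and at most one other fixed molecule, the law of $Y(t)$ converges to a distribution $\mu_{\mathbf x}$. Then an oracle program of length $O((n+d+1)\log(n+d+2))$ outputs, given $\mathbf x$ and $j$, a dyadic distribution within $1/j$ of $\mu_{\mathbf x}$.*

*Proof.* The CRN can be described with the stated number of bits. For an integer time $t$ and a finite reaction sequence, the probability that exactly this sequence has occurred by time $t$ is a computable real. By non-explosion, these probabilities sum to 1. Enumerating sequences until enough probability has been collected, we can compute a dyadic distribution $\gamma_t$ within $1/t$ of the law of $Y(t)$.

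The sequence $\gamma_t$ converges to $\mu_{\mathbf x}$. Using the halting oracle, find the least $t$ such that $d_{\rm TV}(\gamma_t,\gamma_{t'})\le1/j$ for all $t'\ge t$. Output $\gamma_t$. ∎

We can now state the main result. Recall that $F(b)$ is asymptotic to $b/\log b$.

**Theorem 11.** *The following hold with absolute constants.*

1. *Some CRN self-organizes to $f:\mathbb N^d\to\mathbb N$ if and only if $f$ is limit computable. In that case*
$$d+S(f)=\Theta\big(d+F(K'(f))\big).$$
2. *Some CRN self-organizes to a distribution $\mu$ if and only if $\mu$ is limit computable. In that case*
$$S(\mu)=\Theta\big(F(K'(\mu))\big).$$
3. *For every distribution $\mu$, every $\varepsilon>0$ and every integer $j\ge1$,*
$$S^{\rm erg}_\varepsilon(\mu)=\Omega\big(F(K'_\varepsilon(\mu))\big),\qquad S^{\rm erg}_{\varepsilon+1/j}(\mu)=O\big(F(K'_\varepsilon(\mu)+K'(j))\big).$$

*Proof.* The upper bounds in (1) and (2) are Theorems 7 and 8. For (3), take a distribution attaining $K'_\varepsilon(\mu)$. An oracle program of length $O(K'_\varepsilon(\mu)+K'(j)+1)$ outputs a dyadic distribution within $1/(2j)$ of it, together with the integer $2j$. Apply Theorem 9.

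The lower bounds, and the necessity of limit computability, follow from Lemma 10 and the estimate $F(O(n\log n))=O(n)$. In (1), the value $f(\mathbf x)$ is the most likely value of any distribution within $1/3$ of the limit law. In (3), we apply the lemma to $\pi_Y$, which is within $\varepsilon$ of $\mu$. ∎

For the integer generation problem of [13], the slack in part (3) disappears.

**Corollary 12.** *Converging to exactly $x$ copies of $Y$ with probability 1, from every configuration, takes $\Theta(F(K'(x)))$ reactions. For each fixed $0<\varepsilon<1/2$, so does achieving $\pi_Y(x)\ge1-\varepsilon$ with an ergodic CRN.*

*Proof.* The first claim is Theorem 11(1) with $d=0$. For the second, the upper bound is Theorem 9 with $j=\lceil1/\varepsilon\rceil$. For the lower bound, $x$ is the unique value of stationary probability above $1/2$, so it can be recovered using Lemma 10. ∎

These networks can be far shorter than any ordinary program for the same integer. Let $x$ be the least integer of ordinary Kolmogorov complexity at least $b$. The halting oracle finds $x$ from $b$, so $O(\log b/\log\log b)$ reactions suffice to hold $x$ in steady state.

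Gamarnik [10] proved that stationary distributions of constrained random walks cannot be computed in general. Those walks can test a coordinate for zero, which CRNs cannot. Our construction gives a gap version of this conclusion for chemistry.

**Corollary 13.** *No algorithm distinguishes $\pi_Y(1)\ge0.99$ from $\pi_Y(0)\ge0.99$, even for CRNs promised to be ergodic and bimolecular, with all rate constants equal to 1.*

*Proof.* Given a Turing machine, write an oracle program that outputs $j=100$ together with the point mass at 1 if the machine halts, and at 0 otherwise. Apply Theorem 9. ∎

## 6 Open Questions

Our ergodic networks spend most of their time at molecular counts that no computable function of their size bounds. It would be useful to know the optimal size when the stationary mean population is limited to $V$. A space-aware complexity like that of [13] may reappear in this setting. The same question can be asked for a bound on the convergence time.

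Self-stabilization gives recovery from any finite number of perturbations. It does not cover permanent leaks, in which every species is created and degraded at a constant rate. Our leaders are too slow to survive such leaks. We do not know how much information a bimolecular network can encode in their presence.

The probes in Theorem 7 rely on known rate constants. It remains open whether the exact limit laws of Theorem 8 can be obtained by a single network for every positive choice of rate constants.

Finally, our reactions are irreversible. It is natural to ask whether a driven network of reversible reactions can achieve the same compression, and how much energy it must dissipate to do so.
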